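\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Cc{\widehat{\C}}
\def\eps{\varepsilon}
\def\sm{\setminus}
\def\tilde{\widetilde}
\def\Os{\Omega^{*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\remark{\par\medskip \noindent {\sc Remark. }}

\title[Generally Convergent Meromorphic Root Finders]{Generally Convergent Meromorphic Root Finders Exist in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D05, 37F10, 37F46, 65H04}
\keywords{Newton map, purely iterative algorithm, general convergence, transcendental meromorphic function}

\begin{document}
\renewcommand\labelenumi{\arabic{enumi}.}

\begin{abstract}
McMullen proved that no rational substitute for Newton's method is
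generally convergent for polynomials of degree $d\geq 4$, not even for
polynomials with bounded coefficients. We show that this obstruction
disappears for transcendental maps. For every $d\geq 2$, we construct a
meromorphic function $T(p,z)$ of the coefficients of $p$ and of $z$ with
the following property. Whenever $p$ has degree $d$, simple roots and
coefficients of modulus less than $1$, the iterates of $z\mapsto T(p,z)$
converge quadratically to a root of $p$ on an open and dense subset of the
plane. Moreover, for almost every such $p$, all starting values with
rational real and imaginary parts lead to a root.
\end{abstract}

\maketitle

\section{Introduction}
The {\em Newton map} $N_p(z)=z-p(z)/p'(z)$ of a complex polynomial $p$ has
a superattracting fixed point at each simple root. It may have other
attracting cycles too, and then Newton's method fails on an open set of
starting values. In 1985, Smale \cite{Smale} asked whether some other
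formula $T_p(z)$, rational in $z$ and in the coefficients of $p$, is free
of this defect. McMullen \cite{McM1} showed that for degree $d\geq 4$ the
answer is no: there is no rational formula that is {\em generally
convergent}, in the sense that an open and dense set of starting values
converges to a root for an open and dense set of polynomials. In
\cite{McM2}, he traced the failure to the braids that the roots describe as
$p$ varies, and showed that it occurs in every neighborhood of $z^d$. In
this paper, we show that a generally convergent formula exists in every
degree if it is allowed to be {\em meromorphic} instead of rational.

Transcendental meromorphic maps enter root finding as soon as Newton's
method is applied to an entire function, and at first sight they only add
ways to fail. Buff and R\"uckert \cite{BR} proved that a logarithmic
singularity of $f$ over $0$ acts as a `virtual root': it produces an
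invariant domain on which the iterates of $N_f$ tend to $\infty$. Such
domains can exist even when $0$ is not an asymptotic value \cite{BDL}, and
Newton maps can have wandering domains \cite{BR,FF}. A generally
convergent meromorphic algorithm has to avoid all of these, as well as
extraneous attracting cycles, for a whole space of polynomials at once.

Call a polynomial {\em normalized} if all its coefficients have modulus
less than $1$. Every polynomial becomes normalized after multiplication by
a constant, which does not change its roots. Our main result, Theorem
\ref{Thm_Main}, provides for each $d\geq 2$ a quotient $T(p,z)$ of two
entire functions with two properties. First, for {\em every} normalized
polynomial of degree $d$ with simple roots, the roots are superattracting
fixed points of $T_p$ and the union of their basins is dense in $\C$.
Second, for almost every normalized polynomial, this union contains a
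countable set of starting values that may be prescribed in advance, for
example $\Q+i\Q$. In particular, the orbit of $0$ finds a root of a random
normalized polynomial with probability one.

The first property is general convergence in McMullen's sense. Smale's
original formulation asks for more, namely for a set of starting values of
full Lebesgue measure. We do not prove this, and we do not expect it of the
maps constructed here. That version of the problem remains open for
meromorphic algorithms.

The known ways around McMullen's theorem give up the iteration of a single
holomorphic map, or restrict the starting values. Shub and Smale
\cite{ShubSmale} use complex conjugation, Sumi \cite{Sumi} uses random
damping, and Hubbard, Schleicher and Sutherland \cite{HSS} construct a
finite set of starting values from which Newton's method finds all roots.
Doyle and McMullen \cite{DM} allow finite towers of rational algorithms;
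these solve the quintic, but not the sextic. The two classical methods
that approximate all roots simultaneously are not generally convergent
\cite{RSS,GSS}. We know of no earlier generally convergent iteration in
one variable and degree $d\geq4$ that depends meromorphically on the
polynomial.

Our construction uses $\infty$ as a temporary virtual root. We begin with
a rational algorithm for which $\infty$ attracts every critical point
other than the roots. This is compatible with \cite{McM2}, because the
additional attractor takes no part in the permutations of the roots. We
then destroy the basin of $\infty$ by placing infinitely many poles in it.
Adding poles with small residues is a familiar device \cite{McM3}, and so
is the construction of transcendental maps by successive approximation
\cite{EL,BKL}. The difficulty is that, as $p$ varies, critical orbits run
into the new poles, and such collisions normally create attracting cycles.
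We use an explicit perturbation whose poles cancel at every collision, so
that the critical points escape for all $p$.

\medskip
Section \ref{Sec_Algorithms} contains the definitions and some facts on
hyperbolic maps. Section \ref{Sec_Admissible} introduces the rational
algorithms that serve as approximations, and Section \ref{Sec_Poles} shows
how to add poles to them. The main theorem is stated and proved in Section
\ref{Sec_Main}. In Section \ref{Sec_Limits}, we show that Newton maps of
entire functions $pe^h$ cannot replace our maps, and that algorithms like
ours require the normalization.

\section{Meromorphic Algorithms}
\label{Sec_Algorithms}
Fix $d\geq 2$. For $a=(a_0,\dots,a_d)\in\C^{d+1}$, let $p_a(z)=\sum_j
a_jz^j$. The normalized polynomials correspond to the open unit polydisk
$\Omega\subset\C^{d+1}$. We write $\D(b,r)$ for the open disk of radius
$r$ about $b$, and `almost every' refers to Lebesgue measure.

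\begin{definition}[Meromorphic Algorithm]
A {\em meromorphic algorithm} of degree $d$ is a meromorphic function $T$
on $\C^{d+1}\times\C$. If the line $\{a\}\times\C$ is not contained in the
polar set of $T$, we write $T_a:\C\to\Cc$ for the meromorphic function
$T(a,\cdot)$, with its removable singularities filled in.
\end{definition}

It is convenient to work in the coordinate $w=a_dz$, in which $p_a$ is
replaced by the monic polynomial
\[
    P(a,w)=P_a(w):=a_d^{d-1}p_a(w/a_d)=w^d+\sum_{j<d}a_ja_d^{d-1-j}w^j\;.
\]
For $a\in\Omega$, the roots of $P_a$ lie in $\D(0,2)$. A prime will denote
the derivative with respect to $w$. Let $\Delta\in\C[a]$ be the resultant
of $P$ and $P'$, and set
\[
    \Os:=\{a\in\Omega\,:\,\Delta(a)\neq 0\}\;.
\]
Unless $p_a$ is mentioned, a root is a root of $P_a$.

\begin{definition}[Good Point]
We say that a meromorphic function $T(a,w)$ on $\C^{d+2}$ {\em attracts to
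the roots} if for every $a\in\Os$ and every root $\alpha$, it is
holomorphic near $(a,\alpha)$ and satisfies $T_a(\alpha)=\alpha$ and
$T_a'(\alpha)=0$.

In this case, $(a,w)\in\Os\times\C$ is called {\em good} for $T$ if $T$ is
holomorphic near each of the points $(a,T_a^{\circ j}(w))$, $j\geq0$, and
$T_a^{\circ j}(w)$ converges to a root.
\end{definition}

We call $\tilde T$ {\em $(r,\delta)$-close} to $T$ if $\tilde T-T$ is
holomorphic and bounded by $\delta$ on the polydisk of radius $r$ about
$0$ in $\C^{d+2}$. A {\em trap} for $T_a$ is a disk $\D(\alpha,\eta)$
about a root, with $\eta\leq1$, such that $T$ is holomorphic near
$\{a\}\times\D(\alpha,\eta)$ and $|T_a(w)-\alpha|\leq|w-\alpha|/4$ on this
disk.

\begin{lemma}[Persistence]
\label{Lem_Persistence} Suppose that $T$ attracts to the roots. Then its
good points form an open set. For each compact set $K$ of good points,
there are $r,\delta>0$ such that $K$ consists of good points for every
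$\tilde T$ that attracts to the roots and is $(r,\delta)$-close to $T$.
\end{lemma}
\begin{proof}
Every root has a trap, whose radius $\eta$ can be chosen locally uniformly
in $a$. If $r\geq3$ and $\delta\leq\eta/4$, the Schwarz lemma applied to
$\tilde T_a-T_a$ gives $|\tilde T_a(w)-\alpha|\leq|w-\alpha|/2$ in the
trap. The orbit of a good point reaches a trap after finitely many steps,
and this finite piece of orbit depends continuously on the point and on
the map. Both claims follow, the second one by compactness.
\end{proof}

The next statement is well known to specialists.

\begin{proposition}[Hyperbolic Maps]
\label{Prop_Hyperbolic} Let $(f_\lambda)$ be a holomorphic family of
rational maps of degree at least $2$, parametrized by a domain
$\Sigma\subset\C$. Suppose that for each $\lambda$, every critical point of
$f_\lambda$ converges to an attracting fixed point.
\begin{enumerate}
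\item The Fatou set of $f_\lambda$ is the union of the basins of these
fixed points, and the Julia set $J_\lambda$ has measure zero.
\item If $v:\Sigma\to\C$ is holomorphic and $v(\lambda)\notin J_\lambda$
for one $\lambda$, then $v(\lambda)\notin J_\lambda$ for almost every
$\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim, see \cite[Chapter 3]{McM4}. On a small disk about any
$\lambda_0\in\Sigma$, the Julia set moves by a holomorphic motion
$h_\lambda$ \cite{MSS}, which extends to $\Cc$ \cite{Slodkowski}. By
\cite[Section IV.3]{DH}, the map
$\chi(\lambda)=h_\lambda^{-1}(v(\lambda))$ is constant or locally
quasiregular. In the second case, it is open and preimages of null sets
are null sets. Note that $v(\lambda)\in J_\lambda$ if and only if
$\chi(\lambda)\in J_{\lambda_0}$. Since $J_{\lambda_0}$ is nowhere dense,
the interior of $\{\lambda: v(\lambda)\in J_\lambda\}$ is closed in
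$\Sigma$, hence empty. So $\chi$ is never a constant belonging to
$J_{\lambda_0}$, and $\chi^{-1}(J_{\lambda_0})$ is a null set.
\end{proof}

\section{Admissible Maps}
\label{Sec_Admissible}
In this section, we describe a class of rational algorithms whose only
attractor besides the roots is $\infty$. The letter $C$ stands for
positive constants that do not depend on $a\in\Omega$ and may change from
line to line.

Since $\Delta$ is a resultant, there are $\mu,\nu\in\C[a,w]$, of degrees
at most $d-1$ and $d-2$ in $w$, such that $\mu P'+\nu P=\Delta$. For
$\kappa>0$, set
\[
    T^0:=w-\frac{\mu P}{\Delta}+\kappa\frac{P^2}{\Delta^3}\;.
\]
Differentiating, we find
\[
    (T^0)'=\frac{PQ}{\Delta^3}\quad\text{with}\quad
    Q:=2\kappa P'+\Delta^2(\nu-\mu')\;.
\]
In particular, $T^0$ attracts to the roots.

\begin{lemma}[Initial Map]
\label{Lem_Initial} If $\kappa$ is large enough, then for all $a\in\Os$,
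we have $|T^0_a(w)|\geq|w|^{2d}+2$ for $|w|\geq3$, and $|T^0_a(c)|>3$ for
every zero $c$ of $Q(a,\cdot)$.
\end{lemma}
\begin{proof}
The constants in this proof are independent of $\kappa$. Put
$y=|P/\Delta|$. As $\Delta$ is bounded on $\Omega$,
\[
    |T^0|\geq y\,(\kappa y/C-|\mu|)-|w|\;.
\]
For $|w|\geq3$, we have $y\geq|w|^d/C$ and $|\mu|\leq C|w|^{d-1}$, which
gives the first claim. Also $|P'|\geq|w|^{d-1}/C$ for $|w|\geq 3$, so for
large $\kappa$, every zero $c$ of $Q(a,\cdot)$ lies in $\D(0,3)$. At such
a zero, $|P'|\leq C|\Delta|^2/\kappa$, and thus
\[
    |\Delta|=|\mu P'+\nu P|\leq C|\Delta|^2/\kappa+C|P|\;.
\]
For large $\kappa$, this forces $y\geq1/C$, and the second claim follows.
\end{proof}

From now on, $\kappa$ is fixed as in the lemma. We keep track of critical
orbits by means of the following sets.

\begin{definition}[Multisection]
A {\em multisection} is a set of the form
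$\{(a,w)\in\Os\times\C\,:\,F(a,w)=0\}$, where $F\in\C[a,w]$ and the
leading coefficient of $F$ with respect to $w$ has no zero in $\Os$.
\end{definition}
Multisections are closed in $\Os\times\C$, and a finite union of
multisections is a multisection.

\begin{definition}[Admissible Map]
\label{Def_Admissible} A rational function $T=T^0+U/V$ with
$U,V\in\C[a,w]$ is {\em admissible}, with radius $\rho\geq3$ and
multisection $Z$, if it attracts to the roots and the following hold.
\begin{enumerate}
\item For $a\in\Omega$, we have $V(a,w)\neq0$ if $|w|\leq3$ or
$|w|\geq\rho$. The supremum of $|U/V|$ over $\Omega\times\{|w|\geq\rho\}$
is less than $1$.
\item If $a\in\Os$ and $c\in\C$ is a critical point of the rational map
$T_a$, then $(a,c)\in Z$.
\item The function $(a,c)\mapsto T_a(c)$ is finite and continuous on $Z$.
\item If $(a,c)\in Z$ and $c$ is not a root, then there is $n\geq1$ such
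that $(a,T_a^{\circ j}(c))\in Z$ for $j<n$ and $|T_a^{\circ n}(c)|>\rho$.
\end{enumerate}
\end{definition}
Condition 3 allows $Z$ to pass through points where $T$, as a function of
all its variables, is indeterminate. By Lemma \ref{Lem_Initial}, the map
$T^0$ is admissible with $\rho=3$ and $Z=\{PQ=0\}$. Every admissible map
satisfies
\begin{equation}
\label{Eqn_Growth} |w|^{2d}+1<|T_a(w)|\leq C|w|^{2d}/|\Delta(a)|^3
\qquad\text{for } a\in\Os,\ |w|\geq\rho\;.
\end{equation}
So for $a\in\Os$, the point $\infty$ is a superattracting fixed point of
$T_a$, and it attracts all critical points other than the roots. By
Proposition \ref{Prop_Hyperbolic}, almost every point of the plane
converges under $T_a$ to a root or to $\infty$.

\begin{lemma}[Increasing the Radius]
\label{Lem_Radius} If $T$ is admissible with radius $\rho$, then it is
admissible with every larger radius, for a suitable multisection.
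\end{lemma}
\begin{proof}
Let $Z=\{F=0\}$ be a multisection for the radius $\rho$. We first show
that $Z^+:=\{(a,T_a(c)):(a,c)\in Z\}$ is a multisection. Consider
$\prod_c(w-T_a(c))$, where $c$ runs through the zeros of $F(a,\cdot)$ with
multiplicity. By condition 3, the coefficients of this monic polynomial in
$w$ are continuous on $\Os$. Write $T=U_1/V_1$ with coprime polynomials.
For $a$ outside a proper algebraic subset, $U_1(a,\cdot)$ and
$V_1(a,\cdot)$ have no common zero, so $V_1(a,c)\neq0$ because $T_a(c)$ is
finite. By symmetry in the zeros, the coefficients are therefore rational
functions of $a$. Being locally bounded in $\Os$, they have reduced
denominators without zeros in $\Os$. Clearing these denominators proves
the claim.

Condition 4 gives $Z^+\subset Z\cup\{|w|>\rho\}$. Hence the multisection
$Z_1:=Z\cup Z^+$ is the union of the closed sets $Z$ and
$Z_1\cap\{|w|\geq\rho\}$. The function $T_a(w)$ is finite and continuous
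on both, and thus on $Z_1$. By (\ref{Eqn_Growth}), condition 4 holds for
$Z_1$ with any radius between $\rho$ and $\rho^{2d}$. Repeating this step
proves the lemma.
\end{proof}

\section{Adding Poles}
\label{Sec_Poles}
Let $T=T^0+U/V$ be admissible with radius $\rho$. Choose $R>2\rho$ and set
\[
    \hat R:=\tfrac14(R/2)^{2d}>R\;,\qquad
    \mathcal A_R:=\{w\in\C\,:\,R<|w|<\hat R\}\;.
\]
By (\ref{Eqn_Growth}),
\begin{equation}
\label{Eqn_Jump} |T_a(w)|>4\hat R+1\qquad\text{for } a\in\Os,\ |w|\geq R/2\;.
\end{equation}
In particular, if an orbit visits $\mathcal A_R$, then all its earlier
points lie in $\D(0,R/2)$.

By Lemma \ref{Lem_Radius}, the map $T$ is also admissible with radius
$2\hat R$ and some multisection $Z=\{F=0\}$. Define polynomials
\[
    W:=\Delta^3V^2T'\qquad\text{and}\qquad S:=\Delta^3FW\;.
\]
For each $a\in\Os$, the polynomial $S(a,\cdot)$ is not identically zero.

Given a polynomial $A(a,w)$, we want to create poles near the points of
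$\mathcal A_R$ where $A$ vanishes. As $a$ varies, the zeros of $A$ may
leave this annulus, but the poles must stay close to it. We achieve this
by subtracting from $A$ two high powers that are negligible inside
$\mathcal A_R$ and dominant outside. In the numerator, the factor $S$
cancels a pole that meets a critical orbit, and a further factor $D$
cancels poles that meet each other.

\begin{lemma}[Adding Poles]
\label{Lem_Poles} Let $q\in\C[a]$. For each integer $M\geq1$, let
$A=A_M\in\C[a,w]$, with degree and coefficients bounded independently of
$M$. Set
\begin{align*}
    B&:=A-\Bigl(\frac Rw\Bigr)^M-\Bigl(\frac w{\hat R}\Bigr)^M, &
    D&:=\Bigl(\frac{wA'}M\Bigr)^2-A^2+4\Bigl(\frac R{\hat R}\Bigr)^M,\\
    H&:=qSD\;, & E&=E_M:=\frac{H^3}{M^2B}\;.
\end{align*}
Then $T+E_M$ is admissible for all large $M$. On each compact subset of
$\C^{d+1}\times\D(0,R)$, the function $E_M$ is holomorphic for large $M$
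and tends to $0$ exponentially fast as $M\to\infty$.
\end{lemma}

\begin{proof}
Write $X=(R/w)^M$ and $Y=(w/\hat R)^M$, so that $B=A-X-Y$. At $w=0$, we
have $B=\infty$, while the polynomial $w^MB$ does not vanish. The
polynomials $H$ and
\[
    \Theta:=\Delta^3V^2H\cdot(H/W)
\]
have degrees and coefficients bounded independently of $M$. The last claim
of the lemma follows at once, because $X$ is exponentially large on the
sets in question. In what follows, $a\in\Omega$, the integer $M$ is large,
and constants are independent of $a$ and $M$. Let $\tilde T=T+E$.

\medskip\noindent{\it Step 1: cancellation of poles.}
We have $wB'/M=wA'/M+X-Y$ and $(X-Y)^2=(A-B)^2-4(R/\hat R)^M$. Hence
\begin{equation}
\label{Eqn_D}
    D=\frac{wB'}{M}\Bigl(\frac{wA'}{M}-X+Y\Bigr)-B\,(2A-B)\;.
\end{equation}
Fix $a$, and let $c$ be a zero of $B(a,\cdot)$ of order $n$. By
(\ref{Eqn_D}), the polynomial $H(a,\cdot)$ vanishes at $c$ to order at
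least $n-1$. So if $H(a,c)\neq0$, then $n=1$ and $c$ is a simple pole of
$E_a$. If $H(a,c)=0$, then $E_a$ vanishes at $c$, because
$3\max(1,n-1)>n$. In particular,
\begin{equation}
\label{Eqn_Vanish} H(a,c)=0\quad\Longrightarrow\quad E_a(c)=0\;,
\end{equation}
whether or not $B(a,c)=0$.

\medskip\noindent{\it Step 2: location of the new critical points.}
Since $T'=W/(\Delta^3V^2)$, we have
\begin{equation}
\label{Eqn_Derivative}
    \tilde T'=T'\cdot\frac{\Psi}{B^2}\quad\text{with}\quad
    \Psi:=B^2+\frac{\Theta}{M^2}\,(3H'B-HB')\;.
\end{equation}
The polynomial $w^{2M}\Psi$ has the constant leading coefficient $\hat
R^{-2M}$, so its zeros in $\Os\times\C$ form a multisection $Z^\sharp$.
Let $\mathcal B=\{R/2<|w|<2\hat R\}$. We claim that
\begin{equation}
\label{Eqn_Location} w\in\mathcal B\quad\text{and}\quad|B|<1\qquad\text{on }Z^\sharp\;.
\end{equation}

Put $\Lambda=\max(|X|,|Y|)$. For each fixed $n$, the quotient
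$(1+|w|)^n(1+M/|w|)/\Lambda$ tends to $0$ uniformly outside $\mathcal B$.
It follows that outside $\mathcal B$, we have $|B|\geq\Lambda/2$, and that
$E\to0$ and $\Psi/B^2\to1$ uniformly there. In $\mathcal B$, the
polynomials $A$, $A'$, $H$, $H'$ and $\Theta$ are bounded. Since $|XY|<1$,
we get
\begin{equation}
\label{Eqn_XY} |X|+|Y|\leq|B|+C\quad\text{and}\quad|B'|\leq CM(1+|B|)
\qquad\text{in }\mathcal B\;.
\end{equation}
So $|\Psi/B^2-1|\leq C/M$ at points of $\mathcal B$ where $|B|\geq1$. This
proves (\ref{Eqn_Location}).

Next, we check that every finite critical point $c$ of $\tilde T_a$, with
$a\in\Os$, satisfies $(a,c)\in Z\cup Z^\sharp$. Suppose that $(a,c)\notin
Z^\sharp$. If $B(a,c)=0$, then $H(a,c)\neq0$ by the formula for $\Psi$.
As $c\in\mathcal B$, where $T_a$ is holomorphic, Step 1 shows that $c$ is
a simple pole of $\tilde T_a$, hence not critical. So $B(a,c)\neq0$. Then
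$E_a$ is holomorphic at $c$ and $\Psi/B^2$ is finite and nonzero there. By
(\ref{Eqn_Derivative}), the point $c$ is critical for $T_a$, and $(a,c)\in
Z$.

\medskip\noindent{\it Step 3: the new critical values.}
We claim that $E_a(c)$ is continuous on $Z^\sharp$ and that
\begin{equation}
\label{Eqn_Values} |E_a(c)|\leq C\,|H(a,c)|/M\qquad\text{for }(a,c)\in Z^\sharp\;.
\end{equation}
At a point of $Z^\sharp$ where $B=0$, we have $\Theta HB'=0$. Here
$\Delta$ and $V$ do not vanish, and the polynomial $H/W$ divides $H$. So
$H=0$ or $B'=0$, and by (\ref{Eqn_D}), we have $H=0$ in either case. Now
(\ref{Eqn_Values}) follows from (\ref{Eqn_Vanish}).

Consider a point of $Z^\sharp$ where $B\neq0$, and put $x=H^2/(M^2B)$, so
that $E=Hx$. By (\ref{Eqn_Derivative}), we have $T'+E'=0$. Multiplied by
$H/M^2$, this equation reads
\begin{equation}
\label{Eqn_Critical} B'x^2=\frac{H}{M^2}\,(T'+3H'x)\;.
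\end{equation}
Since $R/2>\rho$, Cauchy's estimate and condition 1 of Definition
\ref{Def_Admissible} show that $\Delta^3T'$ is bounded in $\mathcal B$.
Recall that $\Delta^3$ divides $S$. Using (\ref{Eqn_D}),
(\ref{Eqn_Location}) and (\ref{Eqn_XY}), we obtain
\[
    |H|+|HT'|\leq C|D|\leq C(|B|+|B'|)\;.
\]
If $|B'|\leq|B|$, this gives $|x|\leq C/M^2$ directly. If $|B'|>|B|$, then
(\ref{Eqn_Critical}) gives $|x|^2\leq C(1+|x|)/M^2$, so $|x|\leq C/M$.
This proves (\ref{Eqn_Values}). Continuity is clear where $B\neq0$. Where
$B=0$, it follows from (\ref{Eqn_Values}), because $H=0$ there.

\medskip\noindent{\it Step 4: conclusion.}
We verify Definition \ref{Def_Admissible} for $\tilde T$, with denominator
$Vw^MB$, radius $2\hat R$ and multisection $Z\cup Z^\sharp$. The roots
belong to $Z$, so $E$ is holomorphic near them and vanishes there to order
at least $3$. Thus $\tilde T$ attracts to the roots. Conditions 1 and 2
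were established in Step 2. By (\ref{Eqn_Vanish}), we have $\tilde
T_a(c)=T_a(c)$ on $Z$. Together with Step 3, this gives condition 3, and
it gives condition 4 for points of $Z$. Finally, if $(a,c)\in Z^\sharp$,
then (\ref{Eqn_Jump}), (\ref{Eqn_Location}) and (\ref{Eqn_Values}) yield
$|\tilde T_a(c)|>4\hat R$, so condition 4 holds with $n=1$.
\end{proof}

\section{A Generally Convergent Algorithm}
\label{Sec_Main}
We can now state the main result.

\begin{theorem}[General Convergence in Every Degree]
\label{Thm_Main} Let $d\geq2$ and let $\mathcal S\subset\C$ be countable.
There is a meromorphic algorithm $T$ of degree $d$ with the following
properties.
\begin{enumerate}
\item For every normalized polynomial $p_a$ of degree $d$ with simple
roots, $T_a$ is a meromorphic function, each root of $p_a$ is a
superattracting fixed point of $T_a$, and the union of the basins of the
roots is open and dense in $\C$.
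\item For almost every normalized polynomial $p_a$, the $T_a$-orbit of
every point of $\mathcal S$ converges to a root of $p_a$.
\end{enumerate}
\end{theorem}
By the first property, every Fatou component of $T_a$ lies in the basin of
a root. So there are no further attracting cycles, and no parabolic basins,
rotation domains, Baker domains or wandering domains.

The algorithm will be a limit of admissible maps, each obtained from the
previous one by one of the two lemmas below.

\begin{lemma}[Capturing a Point of a Disk]
\label{Lem_Disk} Let $T$ be admissible, $L\subset\Os$ compact,
$O\subset\C$ an open disk and $r,\delta>0$. Then there are an admissible
map $\tilde T$ that is $(r,\delta)$-close to $T$ and a compact set
$K\subset L\times O$ of good points for $\tilde T$ that projects onto $L$.
\end{lemma}

\begin{lemma}[Capturing a Given Point]
\label{Lem_Point} Let $T$ be admissible, $z_0\in\C$ and $r,\delta,\eps>0$.
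Then there are an admissible map $\tilde T$ that is $(r,\delta)$-close to
$T$ and a compact set $L\subset\Os$ such that $\Omega\sm L$ has measure
less than $\eps$ and $K=\{(a,a_dz_0):a\in L\}$ consists of good points for
$\tilde T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
List in one sequence all pairs $(L,O)$, where $L$ belongs to a countable
compact exhaustion of $\Os$ and $O$ to a countable basis of disks, and all
pairs $(z_0,\eps)$ with $z_0\in\mathcal S$ and $1/\eps$ a positive
integer. Starting from $T^0$, construct admissible maps $T^n$ and compact
sets $K_n$ by applying Lemma \ref{Lem_Disk} or \ref{Lem_Point} to
$T^{n-1}$ and the $n$-th pair. Let $r_n\geq n$ and $\delta_n>0$ be given
by Lemma \ref{Lem_Persistence} for $T^n$ and $K_n$. In step $n$, we
require that $T^n$ be $(r_j,2^{j-n}\delta_j)$-close to $T^{n-1}$ for all
$1\leq j<n$.

Then the maps $T^n$ converge to a meromorphic function $T^\infty$ on
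$\C^{d+2}$ that is $(r_j,\delta_j)$-close to $T^j$ for every $j\geq1$. For
each $a\in\Os$, it restricts to a meromorphic function of $w$, and it
attracts to the roots. So all points of all sets $K_j$ are good for
$T^\infty$. Consequently, for every $a\in\Os$, the points $w$ for which
$(a,w)$ is good are dense in $\C$. Furthermore, for almost every $a$, the
point $(a,a_dz_0)$ is good for all $z_0\in\mathcal S$. The algorithm
$T(a,z):=T^\infty(a,a_dz)/a_d$ has the required properties.
\end{proof}

It remains to prove the two lemmas. For an admissible map $T=T^0+U/V$, we
call an orbit of $T_a$ {\em regular} if it contains no zero of
$V(a,\cdot)$. For fixed $a\in\Os$, all but countably many points have
regular orbits. A point whose orbit is regular and converges to a root is
good. Having a regular orbit that tends to $\infty$ is an open condition
on $(a,w)$, and by (\ref{Eqn_Growth}), such orbits satisfy
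\begin{equation}
\label{Eqn_Green} \log|T_a^{\circ k}(w)|=(2d)^kG(a,w)+O(1)\qquad\text{as }k\to\infty\;,
\end{equation}
locally uniformly, for a positive continuous function $G$. The function
$G(a,\cdot)$ is harmonic and unbounded on $\{|w|>\rho\}$, and
$G(a,T_a(w))=2d\,G(a,w)$. Hence it is nowhere locally constant.

\begin{proof}[Proof of Lemma \ref{Lem_Disk}]
We first choose the annulus. For each $a^0\in L$, the disk $O$ contains a
point $w^0$ whose orbit under $T_{a^0}$ is regular and converges to a root
or to $\infty$. In the first case, $(a,w^0)$ is good for all $a$ in a
compact neighborhood of $a^0$.

In the second case, (\ref{Eqn_Green}) provides $0<s_1<s_2$, a compact
neighborhood of $a^0$ and a disk in $O$ about $w^0$ with the following
property. For $a$ in this neighborhood, the orbits of points of the disk
are regular, and for all large $k$, uniformly in $a$, the function
$\log|T_a^{\circ k}|$ takes every value between $(2d)^ks_1$ and
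$(2d)^ks_2$ on the disk. For large $R$, let $k$ be minimal with
$(2d)^ks_2>\log R$. Then
\[
    (2d)^ks_1\leq 2d\,\frac{s_1}{s_2}\log R<\log\hat R\;,
\]
so some point of the disk is mapped into $\mathcal A_R$ by $T_a^{\circ k}$.

By compactness, $L$ is the union of two compact sets $L_1$ and $L_2$ as
follows. The set $L_1$ is the projection of a compact set of good points
in $L\times O$. For all large $R$ and every $a\in L_2$, some point of $O$
has a regular orbit that visits $\mathcal A_R$. By Lemma
\ref{Lem_Persistence}, we may increase $r$ and decrease $\delta$ so that
the good points over $L_1$ remain good. Now fix a large $R>\max(r,2\rho)$,
and let $S$ be the polynomial from Section \ref{Sec_Poles}.

Let $a^0\in L_2$, and choose a point of $O$ with a regular orbit whose
$k$-th iterate $b$ lies in $\mathcal A_R$. After moving this point
slightly, we have $S(a^0,b)\neq0$. Then there are a compact neighborhood
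$N$ of $a^0$, a closed disk $O_1\subset O$ and $\eta>0$ such that for all
$a\in N$:
\begin{itemize}
\item $S(a,b)\neq0$;
\item the points of $O_1$ have regular orbits and $T_a^{\circ
k}(O_1)\subset\mathcal A_R$;
\item the curve $T_a^{\circ k}(\partial O_1)$ avoids $\D(b,2\eta)$ and has
nonzero winding number about $b$.
\end{itemize}
Cover $L_2$ by finitely many such neighborhoods. Let $A(w)=\prod(w-b)$,
the product being taken over the distinct points $b$ that occur. We may
use the same $\eta$ throughout, and take it so small that the disks
$\D(b,2\eta)$ are disjoint and contained in $\mathcal A_R$. Apply Lemma
\ref{Lem_Poles} with this $A$ and $q=1$. For large $M$, the map $\tilde
T=T+E_M$ is admissible and $(r,\delta)$-close to $T$.

Consider one of the neighborhoods $N$. The following statements hold for
large $M$, uniformly in $a\in N$. Since $B-A$ is exponentially small on
$\overline{\D(b,\eta)}$, the function $B$ has exactly one zero $b_M$ in
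this disk, and $b_M-b$ is exponentially small. Therefore
$M^2D(b_M)\to(bA'(b))^2\neq0$. So $H(a,b_M)\neq0$, and $b_M$ is a pole of
$\tilde T_a$. Let $\alpha$ be a root. On $\overline{\D(b,\eta)}$, the
function $T_a-\alpha$ is holomorphic and has modulus greater than $1$,
while $E_M\to0$ on the boundary circle. By the argument principle, $\tilde
T_a-\alpha$ has as many zeros as poles in the disk. Hence $\tilde
T_a(\zeta)=\alpha$ for some $\zeta\in\D(b,\eta)\sm\{b_M\}$.

By (\ref{Eqn_Jump}), the sets $T_a^{\circ j}(O_1)$ with $j<k$ lie in
$\D(0,R/2)$. So $\tilde T_a^{\circ k}\to T_a^{\circ k}$ uniformly on
$N\times O_1$, and $\tilde T_a^{\circ k}(w)=\zeta$ for some $w\in O_1$.
The point $(a,w)$ is good for $\tilde T$.

We have shown that the good points of $\tilde T$ in $L\times O$ project
onto $L$. Since being good is an open condition, a compact subset does so
as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Point}]
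The idea is to let a pole follow the escaping orbit at a carefully chosen
distance, so that the next iterate is a good approximation of a root. We
discard sets of parameters of arbitrarily small measure a finite number of
times.

\medskip\noindent{\it Step 1: almost every orbit converges or escapes.}
Let $w_0(a)=a_dz_0$. Choose $a^*\in\Os$ such that $p_{a^*}$ has degree $d$
and vanishes at $z_0$. For $a$ near $a^*$, the orbit of $w_0(a)$ stays in
a trap, where $V\neq0$. So the recursion $w_{k+1}(a)=T(a,w_k(a))$ defines
rational functions of $a$, and none of the functions $V(a,w_k(a))$
vanishes identically. Call $a\in\Os$ {\em generic} if all $w_k$ are
holomorphic at $a$ and $V(a,w_k(a))\neq0$ for all $k$. Almost every $a$ is
generic, and then $(w_k(a))$ is a regular orbit of $T_a$.

Outside a proper algebraic subset, the maps $T_a$ form a holomorphic
family of rational maps of constant degree. Enlarge this subset to contain
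$\{\Delta=0\}$, and choose a point near $a^*$ outside it. Each complex
line through this point meets $\Omega$ in a convex set and the algebraic
subset in a finite set. By Proposition \ref{Prop_Hyperbolic} and Fubini's
theorem, for almost every $a$, either $(a,w_0(a))$ is good or
$w_k(a)\to\infty$.

After discarding a set of small measure, the parameters of the first kind
form a compact set. By Lemma \ref{Lem_Persistence}, we may increase $r$
and decrease $\delta$ so that they remain good. Let $\Omega_e$ be the set
of generic parameters of the second kind.

\medskip\noindent{\it Step 2: choice of the annulus and of the target.}
For $t\in[1,2d)$, the sets
\[
    \{a\in\Omega_e\,:\,G(a,w_0(a))=t(2d)^j\text{ for some }j\in\Z\}
\]
are pairwise disjoint. Fix $t$ for which this set has measure zero, and
consider $R=\exp(t(2d)^n)$. Then $\log\hat R=t(2d)^{n+1}-O(1)$. For almost
every $a\in\Omega_e$, there is $j\in\Z$ with $t<(2d)^jG(a,w_0(a))<2dt$. By
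(\ref{Eqn_Green}), we then have $w_{n+j}(a)\in\mathcal A_R$ for all large
$n$. So after discarding a set of small measure, we can fix
$R>\max(r,2\rho)$ and a finite set $I$ of indices such that each
$a\in\Omega_e$ satisfies $w_k(a)\in\mathcal A_R$ for some $k\in I$. Let
$Z=\{F=0\}$, $W$ and $S$ be as in Section \ref{Sec_Poles}.

Let $\sigma_m(a)$ be the sum of the $m$-th powers of the roots; this is a
polynomial in $a$. For almost every $a$, exactly one root has maximal
modulus, and $\sigma_{m+1}(a)/\sigma_m(a)$ converges to it as $m\to\infty$
(Bernoulli's method). So after discarding another set of small measure, we
can fix a rational function $g=\sigma_{m+1}/\sigma_m$ such that $g(a)$
lies in a trap of $T_a$ for every $a\in\Omega_e$.

If $\Omega_e$ is now empty, we take $\tilde T=T$. Otherwise, we keep in
$I$ only those $k$ for which $w_k(a)\in\mathcal A_R$ for some
$a\in\Omega_e$.

\medskip\noindent{\it Step 3: choice of the poles.}
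Since there are escaping parameters, the rational functions $w_k$ with
$k\in I$ are pairwise distinct. They are nonzero, and $g\neq w_{k+1}$ by
(\ref{Eqn_Jump}).

We claim that $S(a,w_k(a))$ does not vanish identically. If
$W(a,w_k(a))\equiv0$, then $w_k(a)$ is a critical point of $T_a$ for
generic $a$, and so $F(a,w_k(a))\equiv0$. It therefore suffices to exclude
the latter identity. By condition 4 of Definition \ref{Def_Admissible}, it
would imply that for generic $a$, the point $w_k(a)$ is a root or escapes.
It does not escape for $a$ near $a^*$. So $P(a,w_k(a))\equiv0$, which
contradicts $\Omega_e\neq\emptyset$.

Write $w_k=u_k/v_k$ with $u_k,v_k\in\C[a]$, and set $A_0=\prod_{k\in
I}(v_kw-u_k)$. By Lagrange interpolation over the field $\C(a)$, there is
$\Gamma_0\in\C(a)[w]$ such that
\begin{equation}
\label{Eqn_Interpolation}
    \Gamma_0(a,w_k)=\frac{S(a,w_k)^3\,\bigl(w_kA_0'(a,w_k)\bigr)^6}{g-w_{k+1}}
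    \qquad\text{for all }k\in I\;.
\end{equation}
The right hand sides are nonzero rational functions. Let $q\in\C[a]$ be a
common denominator of the coefficients of $\Gamma_0$. We apply Lemma
\ref{Lem_Poles} with this $q$ and
\[
    A=A_0+M^{-8}q^3\Gamma_0\;.
\]
For large $M$, the map $\tilde T=T+E_M$ is admissible and
$(r,\delta)$-close to $T$.

\medskip\noindent{\it Step 4: the perturbed orbit.}
Fix $a\in\Omega_e$ at which the finitely many nonzero rational functions
of Step 3 are all defined and nonzero; this holds for almost every
$a\in\Omega_e$. Take $k\in I$ with $w_k=w_k(a)\in\mathcal A_R$, and put
$\tilde w_j=\tilde T_a^{\circ j}(w_0(a))$. The points $w_0,\dots,w_{k-1}$
lie in $\D(0,R/2)$, where $E_M$ is exponentially small. So $\tilde
w_k-w_k$ is exponentially small in $M$. The same is then true of
$A_0(a,\tilde w_k)$, $(R/\tilde w_k)^M$ and $(\tilde w_k/\hat R)^M$. Hence,
as $M\to\infty$,
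\[
    M^8B(a,\tilde w_k)\to q^3\,\Gamma_0(a,w_k)\neq0\;,\qquad
    M^2D(a,\tilde w_k)\to\bigl(w_kA_0'(a,w_k)\bigr)^2\;.
\]
Since $E_M=(qS)^3(M^2D)^3/(M^8B)$, equation (\ref{Eqn_Interpolation})
shows that $E_M(a,\tilde w_k)\to g(a)-w_{k+1}$. Thus
\[
    \tilde w_{k+1}=T_a(\tilde w_k)+E_M(a,\tilde w_k)\longrightarrow g(a)\;.
\]
The limit lies in a trap of $T_a$. As in the proof of Lemma
\ref{Lem_Persistence}, the map $\tilde T_a$ contracts this trap towards
its root when $M$ is large. So $(a,w_0(a))$ is good for $T+E_M$ for all
large $M$.

It follows that the measure of the set of $a\in\Omega_e$ for which
$(a,w_0(a))$ is not good for $T+E_M$ tends to $0$. Fixing a large $M$ and
passing to a compact set of parameters completes the proof.
\end{proof}

\section{Two Obstructions}
\label{Sec_Limits}
The most obvious candidates for a transcendental algorithm are the Newton
maps of the entire functions $p\,e^h$, which have the same roots as $p$.
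If $h$ is a nonconstant polynomial in $z$, they fail because of virtual
roots \cite[Theorem 4.1]{BR}. A rescaling argument shows that no
holomorphic choice of $h$ can succeed.

\begin{proposition}[Newton Maps Do Not Suffice]
Let $d\geq3$ and let $h$ be holomorphic on $\Omega\times\C$. For a
nonempty open set of $a\in\Omega$, the Newton map of
$f_a(z)=p_a(z)e^{h(a,z)}$ has an attracting cycle of period $2$.
\end{proposition}
\begin{proof}
For small $\eps\geq0$, define $a(\eps)\in\Omega$ by
\[
    p_{a(\eps)}(z)=\tfrac14(z^3-2\eps^2z+2\eps^3)(1+z^{d-3})\;.
\]
As $\eps\to0$, the functions $\eps^{-3}f_{a(\eps)}(\eps\zeta)$ converge
locally uniformly to a nonzero multiple of $\zeta^3-2\zeta+2$. The Newton
map of this cubic has the superattracting cycle $\{0,1\}$. Attracting
cycles survive small perturbations, so the claim holds near $a(\eps)$ for
small $\eps>0$.
\end{proof}

The second obstruction explains the role of the normalization. Call a root
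$\alpha$ of $p_a$ a {\em simple sink} of an algorithm $T$ if $T$ is
holomorphic near $(a,\alpha)$ and there is a univalent map
$\beta:\D(0,1)\to\C$ with $\beta(0)=\alpha$ and
$T_a(\beta(u))=\beta(u^2)$.

In Theorem \ref{Thm_Main}, one can arrange that all roots are simple sinks
for all polynomials covered by the theorem. Indeed, choose $T^\infty$ to
be $(4,1)$-close to $T^0$. By (\ref{Eqn_Vanish}), (\ref{Eqn_Derivative}),
(\ref{Eqn_Location}) and Hurwitz's theorem, the maps $T^\infty_a$ and
$T^0_a$ have the same critical points in $\D(0,3)$, with the same
multiplicities and images. By Lemma \ref{Lem_Initial}, the restriction of
$T_a^\infty$ to the component of $(T_a^\infty)^{-1}(\D(0,3))$ containing a
given root is polynomial-like, and its critical points are simple and are
roots. So the inverse B\"ottcher map extends univalently to the unit disk,
by the straightening theorem \cite{DH} and \cite[Theorem 9.3]{Milnor}.

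\begin{proposition}[Normalization Is Needed]
Let $d\geq4$. There is no meromorphic algorithm for which all roots of
$p_a$ are simple sinks for all $a$ outside a proper analytic subset of
$\C^{d+1}$.
\end{proposition}
\begin{proof}
Suppose that $T$ is such an algorithm. Enlarge the analytic subset so that
outside it, $p_a$ has $d$ distinct roots. The functional equation gives
$\beta'(0)=2/T_a''(\alpha)$ and determines the other Taylor coefficients of
$\beta$ recursively, as holomorphic functions of $(a,\alpha)$. Since
$\beta$ is univalent, its Schwarzian derivative is bounded by
$6/(1-|u|^2)^2$, so each Taylor coefficient of the Schwarzian derivative
is bounded. The elementary symmetric functions of such a coefficient over
the $d$ roots are bounded holomorphic functions of $a$. They extend to
$\C^{d+1}$ and are constant by Liouville's theorem.

Follow one root for $a$ in a small ball about a parameter $a^0$. The
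Schwarzian derivative of $\beta=\beta_a$ is then independent of $a$. So
$\beta_a=\phi_a\circ\beta_{a^0}$ for M\"obius maps $\phi_a$ that depend
continuously on $a$, and $T_a=\phi_a\circ T_{a^0}\circ\phi_a^{-1}$ by the
identity theorem. The map $\phi_a^{-1}$ sends the roots of $p_a$ to fixed
points of $T_{a^0}$. These fixed points are isolated, so they do not
depend on $a$. Hence the cross ratios of the roots are constant on the
ball, which is impossible for $d\geq4$.
\end{proof}

\end{document}
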